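\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\vo}{\mathrm{vo}}
\newcommand{\LS}{\mathrm{LS}}

\begin{document}

\title{Valid Orderings Without a Base Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} A generic directed line crosses $m$ given
hyperplanes of $\rr^d$ in some order, called a \emph{valid ordering}.
Stanley found the maximum number of valid orderings when the line must
contain a fixed point. We remove this restriction and show that for
every fixed $d$ the maximum is asymptotic to
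$\frac{2}{d!\,(d-1)!}\binom m2^{2d-2}$. More generally, for lines
meeting a fixed $k$-dimensional flat it is asymptotic to
$\frac{2(d-k)}{d!\,k!}\binom m2^{d+k-1}$. Our upper and lower bounds
are explicit and differ only by a shift of $m$ by $13d$. The lower
bound comes from a cyclic arrangement with rapidly increasing
parameters. We also show that the maximum total number of line
shellings of a $d$-polytope with $m$ facets has order $m^{4d-4}$, and
we determine it up to a factor exponential in $d$ for all $m\geq 2d$.

\section{Introduction}
Let $\ca=\{H_1,\dots,H_m\}$ be an arrangement of affine hyperplanes in
$\rr^d$, where $d\geq 2$ throughout. A directed line that meets the
hyperplanes in $m$ distinct points puts them in a linear order, called
a \emph{valid ordering} of $\ca$. Our problem is to find the largest
number $V_d(m)$ of valid orderings that such an arrangement can have.

Stanley \cite{stanley} asked what can be said about these orderings,
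and he solved the extremal problem for lines through a fixed point
$p$. In that case the orderings correspond to the regions of an
auxiliary arrangement $\vo(\ca,p)$, whose matroid for generic $p$ is a
Dilworth truncation. He deduced that the maximum number of orderings is
\begin{equation} \label{eq:stanley}
  2\bigl(c(m,m-d+1)+c(m,m-d+3)+\cdots\bigr)
  \sim \frac{2}{(d-1)!}\binom m2^{d-1},
\end{equation}
where $c(n,j)$ is a signless Stirling number of the first kind. This is
also the maximum number of line shellings through a fixed interior
point of a $d$-polytope with $m$ facets. The polar problem of sorting
points by linear functionals was treated by Cover \cite{cover} and
Edelman \cite{edelman}, and Padrol and Philippe \cite{pp} extended the
bound \eqref{eq:stanley} to oriented matroids.

Without the point $p$ the problem is no longer linear. The lines form a
Grassmannian, and the order changes along Schubert divisors. Such
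divisors can cut out different numbers of regions even when they are in
general position \cite{mpw}. Warren's theorem \cite{warren} gives
$V_d(m)=O(m^{4d-4})$, and in the plane the related radial orderings of
$m$ points are known to number $\Theta(m^4)$ in the worst case
\cite{dfp}. We know of no earlier asymptotic formula for $V_d(m)$ with
$d\geq 3$.

Our main result (Theorem~\ref{thm:main}) replaces $p$ by a flat of any
dimension $k<d$. The case $k=0$ recovers the right-hand side of
\eqref{eq:stanley}. The case $k=d-1$ imposes no condition on the line,
and says that for $m\geq 12d$,
$$ \frac{2}{d!\,(d-1)!}\binom{m-12d}{2}^{2d-2}\leq V_d(m)\leq
   \frac{2}{d!\,(d-1)!}\binom{m+d}{2}^{2d-2}. $$
Most of the work goes into the lower bound. A second result
(Theorem~\ref{thm:ls}) gives the order of magnitude of the maximum
total number of line shellings of a polytope. We do not obtain an exact
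formula like \eqref{eq:stanley} for $k\geq 1$, and for line shellings
we find the leading constant only when $d=2$.

\section{Valid orderings with respect to a flat}
Let $F$ be an affine subspace of $\rr^d$ of dimension $k$, where
$0\leq k\leq d-1$. Write $[m]=\{1,\dots,m\}$.

\begin{defn}
Choose a point $p\in F$ lying on no $H_i$, and a directed line through
$p$ that meets the $H_i$ in $m$ distinct points. Travel along the line
from $p$ to infinity, and then return to $p$ from the other side. The
order in which the hyperplanes are met is a \emph{valid ordering of
$\ca$ with respect to $F$}. Let $V_{d,k}(m)$ be the maximum number of
these orderings over all $\ca$ and $F$.
\end{defn}

\textsc{Note.} Starting at $p$ is the usual convention for line
shellings. Although \cite{stanley} describes the order as starting at
infinity, it is the order starting at $p$ that the regions of
$\vo(\ca,p)$ record. Thus $V_{d,0}(m)$ is the number
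\eqref{eq:stanley}.

\medskip
It is convenient to homogenize. Let $\ell=(\ell_1,\dots,\ell_m)$ be
linear forms on $\rr^{d+1}$, and let $E\subseteq\rr^{d+1}$ be a linear
subspace. Suppose that $P\in\rr^{d+1}$ and $Q\in E$ are such that the
ratios $\ell_i(P)/\ell_i(Q)$ are defined and distinct. Sorting $[m]$ by
increasing ratio gives a \emph{ratio ordering} of $(\ell,E)$. This
ordering does not change if we perturb $P$ and $Q$ slightly or add a
multiple of $Q$ to $P$. Multiplying $P$ or $Q$ by a nonzero scalar
preserves or reverses it, according to the sign of the scalar.

\begin{prop} \label{prop:ratio}
The number $V_{d,k}(m)$ is the maximum number of ratio orderings of a
pair $(\ell,E)$ with $\dim E=k+1$. Moreover, $V_{d,d-1}(m)=V_d(m)$.
\end{prop}

\begin{proof}
Given $\ca$ and $F$, write $H_i=\{x:\ell_i(x,1)=0\}$ and let $E$ be the
span of $F\times\{1\}$. If the line $p+\tau v$ crosses $H_i$ at
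$\tau=\tau_i$, then the $i$th ratio for $P=(v,0)$ and $Q=(p,1)$ is
$-1/\tau_i$. Sorting these numbers gives the order starting at $p$. By
the invariances just noted, every ratio ordering comes from a pair
$(P,Q)$ of this form with no ratio equal to zero. Hence the valid
orderings with respect to $F$ are the ratio orderings of $(\ell,E)$.

Conversely, if $(\ell,E)$ has at least one ratio ordering, then no two
of the forms are proportional and none vanishes on $E$. After a generic
linear change of coordinates, the pair therefore comes from some $\ca$
and $F$. If $\dim E=d$, then we may instead choose coordinates in which
$E=\rr^d\times\{0\}$. The forms again define $m$ distinct hyperplanes
$H_i$ of $\rr^d$, and every arrangement arises in this way. The $i$th
ratio for $P=(x,1)$ and $Q=(-v,0)$ is the time at which $x+\tau v$
crosses $H_i$, so the ratio orderings are now all the valid orderings.
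\end{proof}

We can now state the main result.

\begin{thm} \label{thm:main}
Let $0\leq k\leq d-1$ and $m\geq 12d$. Then
$$ \frac{2(d-k)}{d!\,k!}\binom{m-12d}{2}^{d+k-1}\leq V_{d,k}(m)\leq
   \frac{2(d-k)}{d!\,k!}\binom{m+d}{2}^{d+k-1}. $$
The upper bound holds for all $m\geq 1$.
\end{thm}

We prove the upper bound here and the lower bound in the next section.
Set
\begin{equation} \label{eq:delta}
  D=d+k-1,\qquad
  \delta=\binom Dk-\binom D{k-1}=\frac{(d-k)\,D!}{d!\,k!}.
\end{equation}
The two-dimensional subspaces of $\cc^{d+1}$ that meet a fixed
$(k+1)$-dimensional subspace nontrivially form an irreducible variety
$\Omega$ of dimension $D$. By Schubert's formula
\cite[Example~14.7.11]{fulton}, its degree in the Pl\"ucker embedding
is $\delta$. For $u=(x_1,\dots,x_k,y_1,\dots,y_{d-1})\in\cc^D$,
consider the $2\times(d+1)$ matrix with rows
\begin{equation} \label{eq:chart}
  Q=(1,x_1,\dots,x_k,0,\dots,0),\qquad P=(0,y_1,\dots,y_{d-1},1).
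\end{equation}
Let $\iota(u)$ be the vector of its $2\times 2$ minors. These minors
have degree at most two in $u$, and they include the constant $1$ and
all the coordinates of $u$. Hence $\iota$ identifies $\cc^D$ with an
affine variety of degree $\delta$, whose projective closure is
$\Omega$.

The next lemma is proved by the standard method of counting critical
points. We use B\'ezout's inequality \cite[Example~12.3.1]{fulton}: the
sum of the degrees of the irreducible components of an intersection of
varieties is at most the product of their degrees.

\begin{lem} \label{lem:signs}
Let $g_1,\dots,g_N$ be real linear combinations of the minors of
\eqref{eq:chart}. The number of vectors in $\{\pm1\}^N$ that occur as
signs of $(g_1(u),\dots,g_N(u))$ with $u\in\rr^D$ is at most
$\frac{\delta}{D!}\left(N+\frac{d^2}{2}\right)^D$.
\end{lem}

\begin{proof}
For $J\subseteq[N]$ let $Z_J\subseteq\cc^D$ be the common zero set of
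the $g_i$ with $i\in J$. No sign vector is lost if we add small real
constants to the $g_i$. The critical values of a complex polynomial map
lie in a proper subvariety, so we may assume that for every $J$ the
gradients $\nabla g_i$, $i\in J$, are linearly independent at each
point of $Z_J$. Thus $Z_J$ is empty or has pure dimension $D-\#J$.
Define
$$ \Phi_J\colon Z_J\times\cc^J\to\cc^D,\qquad
   \Phi_J(u,\lambda)=u-\sum_{i\in J}\lambda_i\nabla g_i(u). $$
The domain of $\Phi_J$ is empty or has dimension $D$. We can therefore
choose $o\in\rr^D$ so that each fiber $\Phi_J^{-1}(o)$ is finite and
contains no point at which some $\lambda_i$ vanishes.

Suppose that the sign vector $\eta$ occurs. Let $u$ be a point nearest
to $o$ in the closed set where $\eta_ig_i\geq 0$ for all $i$, and let
$J=\{i:g_i(u)=0\}$. The Lagrange multiplier rule gives $\lambda$ with
$\Phi_J(u,\lambda)=o$ and $\eta_i\lambda_i\geq 0$ for $i\in J$. Then
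$\eta_i$ is the sign of $\lambda_i$ for $i\in J$ and the sign of
$g_i(u)$ for $i\notin J$. It follows that the number of sign vectors is
at most $\sum_J\#\Phi_J^{-1}(o)$.

Let $j=\#J\leq D$. The fiber $\Phi_J^{-1}(o)$ projects bijectively onto
the set of $u\in Z_J$ at which the matrix with rows $u-o$ and
$\nabla g_i(u)$, $i\in J$, has all its minors of size $j+1$ equal to
zero. These minors have degree at most $j+1$. Since they have finitely
many common zeros on $Z_J$, so do $D-j$ generic linear combinations of
them. Now $\iota(Z_J)$ is a linear section of $\iota(\cc^D)$, so
B\'ezout's inequality gives $\#\Phi_J^{-1}(o)\leq\delta(j+1)^{D-j}$.

Finally, the inequality of arithmetic and geometric means and the bound
$D+2\leq 2d$ give
$$ (D-j)!\,(j+1)^{D-j}\leq\left(\frac{(D-j+1)(j+1)}{2}\right)^{D-j}
   \leq\left(\frac{d^2}{2}\right)^{D-j}. $$
Hence the number of sign vectors is at most
\[ \delta\sum_{j=0}^D\frac{N^j}{j!}(j+1)^{D-j}\leq
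   \frac{\delta}{D!}\sum_{j=0}^D\binom Dj N^j
   \left(\frac{d^2}{2}\right)^{D-j}
   =\frac{\delta}{D!}\left(N+\frac{d^2}{2}\right)^D. \qedhere \]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We use Proposition~\ref{prop:ratio}, with coordinates chosen so that
$E$ is spanned by the first $k+1$ basis vectors. Up to reversal, every
ratio ordering comes from a pair $(P,Q)$ of the form \eqref{eq:chart}.
The ordering is determined by the signs of the $N=\binom{m+1}{2}$
nonzero numbers
$$ \ell_i(Q)\quad\text{and}\quad
   \ell_i(P)\ell_j(Q)-\ell_j(P)\ell_i(Q)\quad(i<j), $$
each of which is a linear combination of the minors. Since
$N+d^2/2\leq\binom{m+d}{2}$, the bound follows from
Lemma~\ref{lem:signs} and \eqref{eq:delta}.
\end{proof}

\section{An extremal example} \label{sec:example}
Identify $\rr^{d+1}$ with the space of real polynomials of degree at
most $d$, and let $E$ consist of those of degree at most $k$. Given
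$0<\theta_1<\cdots<\theta_m$, set $\ell_i(P)=P(\theta_i)$. These forms
define a \emph{cyclic arrangement}. Its ratio orderings are the orders
of the values $f(\theta_1),\dots,f(\theta_m)$ of the rational functions
$f=P/Q$ with $\deg P\leq d$ and $\deg Q\leq k$. We will show that this
example gives the lower bound in Theorem~\ref{thm:main} when the
$\theta_i$ increase fast enough.

The constant in the theorem has the following meaning. There are about
$\binom m2^D/D!$ ways to impose $D$ ties $f(\theta_i)=f(\theta_j)$, and
a typical choice is a Schubert problem with $\delta$ complex solutions.
We need almost all these solutions to be real, and we need them to
yield different orderings when the ties are broken. Sottile
\cite{sottile} proved that any one Schubert problem for lines can have
only real solutions. Eremenko, Gabrielov, Shapiro and Vainshtein
\cite{egsv} proved that this happens for our ties when the tied pairs
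lie in disjoint intervals. For interleaved pairs there can be nonreal
solutions \cite{secant}, and here all interleavings must be handled at
once. We do so with a version of Schubert's classical degeneration. See
\cite{bms} for that degeneration and for the recursion
\eqref{eq:cg} which goes with it.

A \emph{pattern} on $[t]$ is a pair $(B,\sigma)$, where $B\subseteq[t]$
and $\sigma$ is an ordered partition of $[t]\setminus B$. We think of
$B$ as the set of poles of $f$, and of the blocks of $\sigma$ as its
level sets. We write $\sigma$ as a word in its blocks, and
$\overline\sigma$ denotes the reversed word. Given $r$ and $s$,
consider the $t$ equations
\begin{equation} \label{eq:sys}
\begin{aligned}
  Q(\theta_i)&=0 &&(i\in B),\\
  P(\theta_i)-z_KQ(\theta_i)&=0 &&(i\in K,\ K\text{ a block of }\sigma).
\end{aligned}
\end{equation}
The unknowns are the real numbers $z_K$ and the real coefficients of
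$P=p_0+\cdots+p_rx^r$ and $Q=q_0+\cdots+q_sx^s$. A solution of a system
of equations is \emph{regular} if the differentials of the equations
are linearly independent there.

\begin{defn}
Let $r>s\geq 0$. The pattern $(B,\sigma)$ is \emph{$(r,s)$-realizable}
if \eqref{eq:sys} has a regular solution such that
\begin{itemize}
 \item the numbers $z_K$ increase strictly along $\sigma$,
 \item none of $\theta_1,\dots,\theta_t$ is a common zero of $P$ and
   $Q$, and
 \item $p_rq_s>0$.
\end{itemize}
\end{defn}

If a solution has all these properties except that $p_rq_s<0$, then
negating $P$ and all the $z_K$ realizes $(B,\overline\sigma)$.

We use the implicit function theorem in the following form. If a smooth
system depends smoothly on a parameter $\varepsilon$, then a regular
solution at $\varepsilon=0$ extends to a smooth family of regular
solutions for small $\varepsilon$.

\begin{lem} \label{lem:split}
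An $(r,s)$-realizable pattern remains so if a block $K$ is split into
two consecutive nonempty blocks $K'K''$ in any way.
\end{lem}

\begin{proof}
In the equations with $i\in K''$ replace $z_K$ by $z_K+\varepsilon$,
and take $\varepsilon>0$ small. Treating $z_K+\varepsilon$ as a new
unknown preserves regularity.
\end{proof}

The next lemma gives four ways to extend a pattern from $[t-1]$ to
$[t]$. If $J$ is a block of $\rho$, then $\rho^J$ denotes $\rho$ with
$J$ replaced by $J\cup\{t\}$.

\begin{lem} \label{lem:moves}
There are numbers $0<\theta_1<\theta_2<\cdots$ such that the following
statements hold whenever $d\geq r>s\geq 0$ and $(B,\sigma)$ is an
$(r,s)$-realizable pattern on $[t-1]$.
\begin{enumerate}
 \item[(a)] Let $J\subseteq B$, possibly empty, and let $K=J\cup\{t\}$.
   Then $(B\setminus J,\sigma K)$ is $(r,s)$-realizable.
 \item[(b)] If $s<r-1$, then $(B\cup\{t\},\overline\sigma)$ is
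   $(r,s+1)$-realizable.
 \item[(c)] If $J$ is a block of $\sigma$, then
   $(B,\overline\sigma^{\,J})$ is $(r+1,s)$-realizable.
 \item[(d)] Suppose that $s=r-1$ and $B=\emptyset$. Let $C\neq J$ be
   blocks of $\sigma$, and write $\sigma=\alpha C\beta$. Then
   $(C,\rho^J)$ is $(r+1,r)$-realizable for $\rho=\beta\alpha$ or for
   $\rho=\overline{\beta\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\theta_1,\dots,\theta_{t-1}$ have been chosen. There are
finitely many assertions concerning $t$, so it suffices to prove each
one for all large $\theta_t$. Fix a realization of $(B,\sigma)$ and put
$\varepsilon=1/\theta_t$. In each case we write the new system so that
it has a regular solution at $\varepsilon=0$. The strict inequalities
and the absence of common zeros among $\theta_1,\dots,\theta_{t-1}$
persist for small $\varepsilon$. Also $\theta_t$ will not be a common
zero, since one of the two polynomials will have bounded coefficients
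and leading coefficient bounded away from zero.

(a) Use the unknown $w=1/z_K$. The equations for the block $K$ become
\begin{gather*}
  Q(\theta_i)-wP(\theta_i)=0\qquad(i\in J),\\
  \varepsilon^{r-s}(q_s+q_{s-1}\varepsilon+\cdots)
    -w(p_r+p_{r-1}\varepsilon+\cdots)=0.
\end{gather*}
At $\varepsilon=0$, the old solution together with $w=0$ solves the new
system. The last equation has differential $-p_r\,dw$ there, and modulo
$dw$ the other differentials are those of the old system. Hence the
solution is regular. For small $\varepsilon>0$ the last equation shows
that $w$ is small and positive, so $z_K$ exceeds all the other values.

(b) Add the unknown $q_{s+1}$. The new equation $Q(\theta_t)=0$ reads
$$ q_{s+1}+q_s\varepsilon+q_{s-1}\varepsilon^2+\cdots=0. $$
At $\varepsilon=0$ the old solution together with $q_{s+1}=0$ is
regular, by the argument in (a) with $dq_{s+1}$ in place of $dw$. For
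small $\varepsilon>0$ the sign of $q_{s+1}$ is opposite to that of
$q_s$. Thus $p_rq_{s+1}<0$, and we negate $P$ and the values $z_K$.

(c) Add the unknown $p_{r+1}$. The new equation
$P(\theta_t)-z_JQ(\theta_t)=0$ reads
\begin{equation} \label{eq:raise}
  p_{r+1}+(p_r-z_Jq_r)\varepsilon
  +(p_{r-1}-z_Jq_{r-1})\varepsilon^2+\cdots=0,
\end{equation}
where $q_i=0$ for $i>s$. Again the old solution together with
$p_{r+1}=0$ is regular at $\varepsilon=0$. Since $q_r=0$, the sign of
$p_{r+1}$ for small $\varepsilon>0$ is opposite to that of $p_r$, and
we negate as in (b).

(d) Define
$$ \widetilde P=-Q,\qquad \widetilde Q=P-z_CQ,\qquad
   \tilde z_K=\frac{-1}{z_K-z_C}\quad(K\neq C). $$
The numbers $\tilde z_K$ are nonzero and increase along $\beta\alpha$.
The two new polynomials have the same common zeros as $P$ and $Q$, and
$$ \widetilde P-\tilde z_K\widetilde Q=\frac{P-z_KQ}{z_K-z_C}. $$
We have thus solved the system \eqref{eq:sys} for the pattern
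$(C,\beta\alpha)$, with both polynomials of degree at most $r$. Under
our substitution each equation of this system pulls back to an old
equation times a nonvanishing function. The new solution is therefore
regular. Now proceed as in (c). The coefficient of $\varepsilon$ in
\eqref{eq:raise} has the initial value
$\tilde p_r-\tilde z_J\tilde q_r=-\tilde z_Jp_r\neq 0$, so
$\tilde p_{r+1}\neq 0$ for small $\varepsilon>0$. Negating if necessary
gives $\tilde p_{r+1}\tilde q_r>0$.
\end{proof}

Fix numbers $\theta_i$ as in Lemma~\ref{lem:moves}. The rest of the
argument is combinatorial. To make sure that different sequences of
moves give different orderings, we will keep the elements involved in
ties apart from one another.

Call a set $X\subseteq[t]$ \emph{sparse in $[t]$} if any two elements
of $X\cup\{0,t+1\}$ differ by at least $3$. A \emph{state} is a tuple
$S=(t,r,s,B,\pi,M)$ in which $d\geq r>s\geq 0$, the set $M$ is sparse
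in $[t]$, $B\subseteq M$, and $\pi$ is an unordered partition of
$[t]\setminus B$ such that each element outside $M$ forms a block by
itself. In particular $t\geq 2$. The blocks contained in $M$ are called
\emph{marked}. An ordering $\sigma$ of the blocks of $\pi$ is
\emph{good} for $S$ if
\begin{itemize}
 \item $(B,\sigma)$ is $(r,s)$-realizable,
 \item $\sigma$ ends with $\{t-1\}\{t\}$, and
 \item the first block of $\sigma$ is unmarked, and no two marked
   blocks are adjacent.
\end{itemize}
Let $g(S)$ be the number of good orderings.

We bound $g(S)$ by a product of two numbers. Put
$$ e=r+s-1-t+\#\pi,\qquad b=r-s-1+\#B. $$
Informally, $e$ is the number of further ties that can be imposed. If
$e<0$, then set $\mu(S)=\nu(S)=0$. Otherwise, let $\mu(S)$ be the
number of sets of $e$ disjoint pairs in $[t]\setminus M$ whose union
with $M$ is sparse in $[t]$. Let $R_n$ be the irreducible
representation of $\mathrm{SL}_2(\cc)$ of dimension $n+1$, with
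$R_{-1}=0$, and let $\nu(S)$ be the multiplicity of $R_0$ in
\begin{equation} \label{eq:nu}
  R_b\otimes R_1^{\otimes e}\otimes\bigotimes_{K\in\pi}R_{\#K-1}.
\end{equation}
The subscripts of all the factors in \eqref{eq:nu} add up to $2r-2$. If
$\nu(S)>0$, then $R_b$ occurs in the product of the other factors, so
$b\leq 2r-2-b$. In other words,
\begin{equation} \label{eq:poles}
  \nu(S)>0\quad\Longrightarrow\quad \#B\leq s.
\end{equation}
The Clebsch--Gordan rule gives, for $b,j\geq 0$,
\begin{equation} \label{eq:cg}
  R_b\otimes R_j\cong R_{b+j}\oplus(R_{b-1}\otimes R_{j-1}).
\end{equation}

\begin{prop} \label{prop:count}
Every state $S$ satisfies $g(S)\geq\mu(S)\,\nu(S)$.
\end{prop}

\begin{proof}
We use induction on $t$, and we may assume that $\mu(S)\nu(S)>0$. If
$t=2$, then $M=\emptyset$ and $e=0$, so $(r,s)=(1,0)$ and
$\mu(S)=\nu(S)=1$. The polynomials $P=x$ and $Q=1$ realize the good
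ordering $\{1\}\{2\}$.

Let $t\geq 3$, and put $a=t-2$ and $\omega=\{t-1\}\{t\}$. By
Lemma~\ref{lem:moves}(a) with $J=\emptyset$, appending $\omega$ to a
realizable pattern on $[a]$ gives a realizable pattern on $[t]$ with
the same $(r,s)$.

In the first two cases below we have $a\in M$. Then
$M'=M\setminus\{a\}$ is sparse in $[a-1]$. Let $\pi'$ be the
restriction of $\pi$ to $[a-1]\setminus B$. Each smaller state used in
these two cases has the form $(a-1,\dots,M')$, and direct substitution
shows that it has the same value of $e$ as $S$. It then also has the
same value of $\mu$, because deleting $a$ is a bijection from the
sparse subsets of $[t]$ containing $a$ to the sparse subsets of
$[a-1]$. A good ordering for such a state begins and ends with an
unmarked block.

\medskip
\emph{Case 1: $a\in B$.} By \eqref{eq:poles} we have $s\geq 1$. The
state
$$ S'=(a-1,\,r,\,s-1,\,B\setminus\{a\},\,\pi',\,M') $$
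has the same value of $b$ as $S$, so $\nu(S')=\nu(S)$. If $\sigma$ is
good for $S'$, then $\overline\sigma\omega$ is good for $S$ by
Lemma~\ref{lem:moves}(b). Hence $g(S)\geq g(S')\geq\mu(S)\nu(S)$.

\medskip
\emph{Case 2: $a\in M\setminus B$.} Let $K$ be the block containing
$a$, and put $J=K\setminus\{a\}$ and $j=\#J$. Define
$$ S'=(a-1,\,r,\,s,\,B\cup J,\,\pi'\setminus\{J\},\,M'). $$
In passing from $S$ to $S'$, the factor $R_b\otimes R_j$ of
\eqref{eq:nu} is replaced by $R_{b+j}$. If $\sigma$ is good for $S'$,
then $\sigma K\omega$ is good for $S$ by Lemma~\ref{lem:moves}(a). This
gives $g(S')$ good orderings in which the block preceding $\omega$ is
marked. If $b=0$ or $j=0$, then $\nu(S')=\nu(S)$ and we are done.

Suppose now that $b,j\geq 1$. If $s=r-1$, then $\#B=b\geq 1$, and
\eqref{eq:poles} gives $r\geq 2$. We may therefore define
$$ S''=\begin{cases}
   (a-1,\,r-1,\,s,\,B,\,\pi',\,M'), & \text{if } s<r-1,\\
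   (a-1,\,r-1,\,r-2,\,\emptyset,\,\pi'\cup\{B\},\,M'),
      & \text{if } s=r-1.
   \end{cases} $$
Either way, the factor $R_b\otimes R_j$ is replaced by
$R_{b-1}\otimes R_{j-1}$. Thus $\nu(S)=\nu(S')+\nu(S'')$ by
\eqref{eq:cg}. We claim that $S$ has at least $g(S'')$ good orderings
in which the block preceding $\omega$ is unmarked. Let $\sigma$ be good
for $S''$. A superscript $J$ will now mean that $a$ is adjoined to $J$.

If $s<r-1$, then $\overline\sigma^{\,J}\omega$ is good for $S$ by
Lemma~\ref{lem:moves}(c), and it determines $\sigma$. The block
preceding $\omega$ is the first block of $\sigma$, which is unmarked.

If $s=r-1$, then write $\sigma=\alpha B\beta$. By
Lemma~\ref{lem:moves}(d) we can choose
$\rho\in\{\beta\alpha,\overline{\beta\alpha}\}$ so that
$(B,\rho^J\omega)$ is $(r,s)$-realizable. Since $B$ is a marked block
of $\sigma$, both $\alpha$ and $\beta$ are nonempty, and each begins
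and ends with an unmarked block. Hence $\rho^J\omega$ is good, and the
block preceding $\omega$ is unmarked. Moreover, $\beta$ ends with
$\{a-2\}\{a-1\}$. The order of these two blocks in $\rho$ shows whether
a reversal took place, and their position shows where $\beta$ ends. So
$\sigma$ can be recovered, and the claim is proved.

The two families of good orderings are disjoint, so
$$ g(S)\geq g(S')+g(S'')\geq\mu(S)\bigl(\nu(S')+\nu(S'')\bigr)
   =\mu(S)\nu(S). $$

\emph{Case 3: $a\notin M$.} Then
$S_0=(t-1,r,s,B,\pi\setminus\{\{t\}\},M)$ is a state with the same
values of $e$ and $\nu$ as $S$. If $e=0$, let $I=\emptyset$. Otherwise
let $I$ be the set of $i\in[a-1]\setminus M$ for which $M\cup\{i,a\}$
is sparse in $[t]$. For $i\in I$, obtain $S_i$ from $S$ by adding $i$
and $a$ to $M$ and merging their blocks. This lowers $e$ by one and
creates a block of size two, so $\nu(S_i)=\nu(S)$. Classifying sets of
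pairs by the partner of $a$, if there is one, gives
$$ \mu(S)=\mu(S_0)+\sum_{i\in I}\mu(S_i). $$

A good ordering for $S_0$ becomes good for $S$ when we append $\{t\}$,
and in it $\{a\}$ is followed by $\{t-1\}$. By Lemma~\ref{lem:split}, a
good ordering for $S_i$ becomes good for $S$ when we replace $\{i,a\}$
by $\{a\}\{i\}$. These maps are injective, and their images are
distinguished by the block that follows $\{a\}$. Therefore
$g(S)\geq g(S_0)+\sum_{i\in I}g(S_i)$. The induction hypothesis applies
to $S_0$ and Case~2 applies to each $S_i$, so again
$g(S)\geq\mu(S)\nu(S)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $S=(m,d,k,\emptyset,\pi,\emptyset)$, where $\pi$ is the partition
of $[m]$ into singletons. Here $e=D$ and $b=d-k-1=D-2k$. Thus $\nu(S)$
is the multiplicity of $R_{D-2k}$ in $R_1^{\otimes D}$, which is
$\binom Dk-\binom D{k-1}=\delta$. There are $\binom{m-4D-2}{2D}$ sparse
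subsets of $[m]$ of size $2D$. Since $6D\leq 12d\leq m$, we get
\begin{align*}
 \mu(S)&=\binom{m-4D-2}{2D}\frac{(2D)!}{2^D\,D!}\\
   &=\frac1{D!}\prod_{i=1}^D\binom{m-4D-2i}{2}
   \geq\frac1{D!}\binom{m-12d}{2}^D.
\end{align*}
In a realization of a good ordering we have $Q(\theta_i)\neq 0$ for all
$i$, since otherwise \eqref{eq:sys} would make $\theta_i$ a common zero
of $P$ and $Q$. Hence every good ordering is a ratio ordering. Its
reversal is also a ratio ordering, and is not good since it begins with
$m$. Propositions~\ref{prop:ratio} and~\ref{prop:count} now give
$V_{d,k}(m)\geq 2\delta\mu(S)$, and the result follows from
\eqref{eq:delta}.
\end{proof}

As a small illustration, let $d=2$ and $k=0$, so that $D=\delta=1$. The
construction assigns to a sparse pair $i<a$ the ordering
$$ a-1,\dots,i+1,\ a,\ i,\dots,1,\ a+1,\dots,m. $$
It is realized by a quadratic polynomial whose minimum lies just to the
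right of $(\theta_i+\theta_a)/2$.

\section{Applications}
The ratio of the two bounds in Theorem~\ref{thm:main} is
$\exp O(d^2/m)$ for $m\geq 13d$. This gives the following asymptotic
formula, in which the dimension is allowed to grow.

\begin{coro}
Let $m\to\infty$ with $d=o(\sqrt m)$. Then, uniformly in $k$,
$$ V_{d,k}(m)\sim\frac{2(d-k)}{d!\,k!}\binom m2^{d+k-1}. $$
In particular,
$$ V_d(m)\sim\frac{2}{d!\,(d-1)!}\binom m2^{2d-2}
   \sim\frac{V_{d,0}(m)^2}{2d}. $$
\end{coro}

For example, $V_2(m)\sim m^4/4$, $V_3(m)\sim m^8/96$, and
$V_4(m)\sim m^{12}/4608$.

We turn to polytopes. A \emph{line shelling} of a convex $d$-polytope
$\cp$ is a valid ordering of its facet hyperplanes with respect to some
interior point of $\cp$ (see \cite[Lecture~8]{ziegler}). Let $\LS_d(m)$
be the maximum total number of line shellings of a $d$-polytope with
$m$ facets. We need a theorem of Good and Tideman \cite{gt} (see also
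\cite{zas}): $n$ sufficiently generic points of $\rr^{d-1}$ can be
ordered by their distances from a variable point in exactly
$\sum_{i=0}^{d-1}c(n,n-i)$ ways.

\begin{thm} \label{thm:ls}
Let $m\geq 2d$, and put $m_1=\lfloor m/2\rfloor$ and
$m_2=\lceil m/2\rceil$. Then both $\LS_d(m)$ and $V_d(m)$ lie between
$$ 2\,c(m_1,m_1-d+1)\,c(m_2,m_2-d+1)\quad\text{and}\quad
   \frac{2}{d!\,(d-1)!}\binom{m+d}{2}^{2d-2}. $$
Consequently both lie between $\bigl(m^2/(75d)\bigr)^{2d-2}$ and
$(4m^2/d)^{2d-2}$.
\end{thm}

\begin{proof}
The upper bound for $V_d(m)$ is part of Theorem~\ref{thm:main}. For a
polytope $\cp$, choose the forms $\ell_i$ so that $\ell_i(p,1)>0$ at
interior points $p$. A line shelling is the ratio ordering of a pair
$P=(v,0)$, $Q=(p,1)$ with all $\ell_i(Q)>0$, so it is determined by the
signs of the numbers
\begin{equation} \label{eq:shell}
  \ell_i(P)\ell_j(Q)-\ell_j(P)\ell_i(Q).
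\end{equation}
A change of basis in the span of $P$ and $Q$ multiplies these numbers
by a common nonzero factor. After a small perturbation the span has a
basis of the form \eqref{eq:chart} with $k=d-1$. Hence the number of
line shellings is at most twice the bound of Lemma~\ref{lem:signs} with
$N=\binom m2$.

For the lower bound, take generic points $u_1,\dots,u_{m_1}$ and
$u'_1,\dots,u'_{m_2}$ in $\rr^{d-1}$, each set translated so that its
convex hull contains $0$ in its interior. Define affine functions
$$ h_i(y)=|y|^2-|y-u_i|^2,\qquad h'_j(y)=|y|^2-|y-u'_j|^2. $$
For $\varepsilon>0$, let $\cp$ consist of all
$(y,z)\in\rr^{d-1}\times\rr$ such that
$$ \varepsilon h_i(y)\leq z\leq 1-\varepsilon h'_j(y)
   \quad\text{for all } i,j. $$
Both $\max_ih_i(y)$ and $\max_jh'_j(y)$ tend to infinity with $|y|$, so
$\cp$ is bounded. At $y=u_i$ the function $h_i$ is strictly largest in
its family, and likewise for $h'_j$ at $y=u'_j$. Hence for small
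$\varepsilon$ all $m$ inequalities define facets.

Fix points $y$ and $y'$ whose distances to the $u_i$ and to the $u'_j$,
respectively, are distinct. For small $\varepsilon$ the line through
$(y,0)$ and $(y',1)$ meets the interior of $\cp$ at height $z=1/2$. It
crosses the facet hyperplanes at the heights
$\varepsilon h_i(y)+O(\varepsilon^2)$ and
$1-\varepsilon h'_j(y')+O(\varepsilon^2)$. Its line shelling, and also
its valid ordering, therefore determines both distance orderings and
which of the two directions the line was given. One value of
$\varepsilon$ works for any finite set of pairs $(y,y')$, so the lower
bound follows from the theorem of Good and Tideman.

It remains to simplify the bounds. The number $c(n,n-d+1)$ is the
elementary symmetric function of degree $d-1$ in $1,\dots,n-1$. For
$n\geq d$, the inequality of arithmetic and geometric means gives
$$ c(n,n-d+1)\geq\binom{n-1}{d-1}\bigl((n-1)!\bigr)^{\frac{d-1}{n-1}}
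   \geq\left(\frac{(n-1)^2}{3d}\right)^{d-1}, $$
and we have $m_1-1\geq m/5$. For the upper bound, use
$(d-1)!\geq(d/3)^{d-1}$ and $\binom{m+d}{2}\leq 9m^2/8$.
\end{proof}

For lines through a fixed point, the maximum numbers of line shellings
and of valid orderings are equal \cite[\S4]{stanley}. The next result
shows that this fails for arbitrary lines, even asymptotically.

\begin{prop} \label{prop:plane}
For $m\geq 3$ we have $\LS_2(m)=4\binom m4+m(m-1)$. Hence
$\LS_2(m)/V_2(m)\to 2/3$.
\end{prop}

\begin{proof}
Regard the forms $\ell_i$ as vectors in $\rr^3$, and let $w=P\times Q$.
The number \eqref{eq:shell} is then $\det(\ell_i,\ell_j,w)$. The signs
of these determinants determine the line shelling and are determined by
it. The line corresponding to $w$ meets the interior of the polygon if
and only if neither $w$ nor $-w$ is a nonnegative combination of the
$\ell_i$. In the projective plane the $\ell_i$ are the vertices of a
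convex $m$-gon. So the number of line shellings is twice the number of
regions outside this $m$-gon in the arrangement of lines joining its
vertices.

A small perturbation of the polygon loses no line shellings, so we may
assume that three of these lines meet only at vertices. There are then
$m$ points of multiplicity $m-1$ and $3\binom m4$ further double
points. By Euler's formula there are $1+m(m-2)+3\binom m4$ regions, of
which $\binom m4+\binom{m-1}{2}$ lie inside the $m$-gon. This leaves
$2\binom m4+\binom m2$ regions outside.
\end{proof}

\section{Further questions}
The leading constant for line shellings remains open when $d\geq 3$.
For fixed $d$, Theorems~\ref{thm:main} and~\ref{thm:ls} show that
$$ \frac{d}{16^{d-1}}-o(1)\leq\frac{\LS_d(m)}{V_d(m)}\leq 1+o(1), $$
and by Proposition~\ref{prop:plane} neither bound is sharp for $d=2$.
Does the true ratio decay exponentially with $d$? Are the duals of
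suitable cyclic polytopes asymptotically extremal?

For fixed $d$, the number $V_{d,0}(m)$ in \eqref{eq:stanley} is a
polynomial in $m$. We do not know whether $V_{d,k}(m)$ is eventually a
polynomial for every $k$, or whether the arrangement of
Section~\ref{sec:example} is exactly optimal for large $m$.

Stanley \cite[\S5]{stanley} also considers sections of an arrangement
by planes of higher dimension, classified by their oriented matroids.
For planes through no prescribed point, the natural analogue of
$\delta$ is the degree of the corresponding Grassmannian. Our lower
bound depends on the rule \eqref{eq:cg}, which is special to lines, and
we do not know the leading constant in that setting.

\end{document}
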